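\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\set}[2]{\left\lbrace #1 \colon #2 \right\rbrace}
\newcommand{\seq}[2]{\left\langle #1 \colon #2 \right\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\continuum}{\mathfrak{c}}

\begin{document}

\title[Packing versus partitioning with round spheres]{Packing versus partitioning \linebreak with round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{partitions, round spheres, disks, congruent copies}

\begin{abstract}
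Which Euclidean spaces are disjoint unions of round $n$-spheres? For $n \geq 1$, it has been known since 1979 that dimension $n+2$ is necessary and dimension $2n+1$ is sufficient. We close this gap: $\R^m$ has a partition into round $n$-spheres exactly when $m \geq n+2$. In particular, $\R^4$ is a disjoint union of round $2$-spheres.

With one more dimension, the spheres can all have radius $1$. More generally, if $K$ is any nonempty compact subset of $\R^d$, then $\R^{d+2}$ has a partition into congruent copies of $K$.

The bound $d+2$ is sharp for every $d \geq 2$. Indeed, we show that $\R^{d+1}$ has no partition into closed round $d$-disks, even if their radii are allowed to vary.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{round $n$-sphere} in $\R^m$ is the set of points of an $(n+1)$-dimensional affine subspace that lie at a fixed positive distance from some point of that subspace. A \emph{round $d$-disk} is a closed ball of positive radius in a $d$-dimensional affine subspace. If $\F$ is a family of subsets of a set $X$, we call $X$ \emph{$\F$-partitionable} when some subfamily of $\F$ is a partition of $X$.

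The plane cannot be partitioned into circles, but $\R^3$ can. One proof deals with the points of $\R^3$ one at a time, and observes that the circles already chosen are too few to block every circle through the next point. The same reasoning applies to $n$-spheres in $\R^{2n+1}$. It breaks down in lower dimensions, where two $n$-spheres may meet transversally, so that a single sphere blocks a whole open set of others.

Nevertheless, dimension $2n+1$ is far more than is needed. Our results are as follows, for $n \geq 1$:

\begin{itemize}
\item[$\circ$] $\R^m$ can be partitioned into round $n$-spheres if and only if $m \geq n+2$. The radii can be taken from any prescribed unbounded set.
\item[$\circ$] If $K \sub \R^d$ is compact and nonempty and $m \geq d+2$, then $\R^m$ can be partitioned into congruent copies of $K$. In particular, $\R^m$ can be partitioned into unit $n$-spheres whenever $m \geq n+3$.
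\end{itemize}
These are the subjects of Sections 2 and 3. In Section 4 we show that the dimension bound in the second result cannot be lowered:
\begin{itemize}
\item[$\circ$] If $d \geq 2$, then $\R^{d+1}$ cannot be partitioned into round $d$-disks, whatever their radii.
\end{itemize}
Section 5 contains two variations on the first result.

The formulation of Lemma~\ref{lem:borrow} follows an idea from Brian's work on partitions into Cantor spaces \cite[Theorems 2.3 and 3.1]{Brian}. He first prepares a very rich packing. Each point missed by the packing is then completed to a Cantor space with material borrowed from the packing, and richness guarantees that the supply never runs out. Here the borrowed objects are tiles with one point deleted. The main point of our proofs is that the packing has to be constructed only in a three-dimensional quotient of $\R^m$, where the counting argument described above is available. That argument goes back to Conway and Croft \cite{ConwayCroft} and was developed by Jonsson and W\"astlund \cite{JW}. The quotient used in Section 2 is the one underlying Artin's spinning construction \cite{Artin}.

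Let us compare these results with earlier ones. Conway and Croft \cite{ConwayCroft} partitioned $\R^3$ into unit circles, and Szulkin \cite{Szulkin} found an explicit partition into circles of varying radii. For spheres of higher dimension, the following was known:
\begin{enumerate}
\item $\R^{n+1}$ has no partition into topological $n$-spheres, while $\R^{2n+1}$ has a partition into unit $n$-spheres (Bankston and McGovern \cite[Theorems 2.3 and 2.5]{BM}).
\item $\R^{n+2}$ has a partition into tame topological $n$-spheres (Bankston and Fox \cite{BF}).
\item If $m \leq 2n$, then no nonempty open subset of $\R^m$ has a \emph{continuous} partition into unit $n$-spheres (Asimov, Frick, Harrison, and Pegden \cite{AFHP}).
\end{enumerate}
Fatalini \cite[Section 1.1]{Fatalini} records the entire range $n+2 \leq m \leq 2n$ as open, both for round spheres of varying radii and for unit spheres, and traces the case of $\R^4$ to \cite[Question 3.1(iv)]{BM}. We settle the problem for varying radii completely. For unit spheres we settle every case except $m = n+2$ with $n \geq 2$; that case, also raised in \cite{AFHP}, remains open. Partitions of $\R^3$ into circles and disks were studied by Wilker \cite{Wilker}, but we know of no earlier proof of the result of Section 4.

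We work in $\mathsf{ZFC}$, and all our partitions into spheres use a well-ordering of $\R$. The cardinality of $\R$ is denoted $\continuum$.

\section{Partitioning with round spheres}

We begin by putting the borrowing argument in an abstract form. Let $\F$ be a family of subsets of $X$. A \emph{tail at $x$} is a set $K \setminus \{x\}$, where $x \in K \in \F$. A \emph{rich packing of tails} is an indexed family
$$\seq{T(x,\xi)}{x \in X \text{ and } \xi < \continuum}$$
such that each $T(x,\xi)$ is a tail at $x$, and sets with different indices are disjoint. Note that a point $x$ is allowed to belong to a tail at some other point.

\begin{lemma}\label{lem:borrow}
Suppose $|X| = \continuum$ and $\F$ is a family of subsets of $X$. Each of the following statements implies the next.
\begin{enumerate}
\item If $x \in X$ and $\A \sub \F$ with $|\A| < \continuum$, then some tail at $x$ is disjoint from $\bigcup \A$.
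\item There is a rich packing of tails.
\item $X$ is $\F$-partitionable.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $(1)$, and list $X \times \continuum$ without repetition as $\seq{(x_\alpha,\xi_\alpha)}{\alpha < \continuum}$. Recursively choose $K_\alpha \in \F$ containing $x_\alpha$, so that $K_\alpha \setminus \{x_\alpha\}$ misses $K_\beta$ for all $\beta < \alpha$. The sets $T(x_\alpha,\xi_\alpha) = K_\alpha \setminus \{x_\alpha\}$ witness $(2)$.

Now assume $(2)$, and list $X$ without repetition as $\seq{y_\alpha}{\alpha < \continuum}$. We select members of $\F$ by recursion. If $y_\alpha$ belongs to a set selected before stage $\alpha$, we select nothing at this stage. Otherwise, observe that each $y_\beta$ with $\beta < \alpha$ lies in $T(y_\alpha,\xi)$ for at most one $\xi$. Since $|\alpha| < \continuum$, there is a $\xi$ for which $T(y_\alpha,\xi)$ contains none of these points. Select
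$$Z_\alpha = \{y_\alpha\} \cup T(y_\alpha,\xi) \in \F.$$

The selected sets cover $X$. Suppose $Z_\beta$ and $Z_\alpha$ are both selected, with $\beta < \alpha$. Then $y_\alpha \notin Z_\beta$ and $y_\beta \notin Z_\alpha$ by construction, while $Z_\alpha \setminus \{y_\alpha\}$ and $Z_\beta \setminus \{y_\beta\}$ are members of the packing with different indices. Hence $Z_\alpha \cap Z_\beta = \emptyset$.
\end{proof}

The implication $(1) \Rightarrow (3)$ can also be proved by a single recursion, in the manner of \cite{ConwayCroft}. The intermediate statement $(2)$ is what we transfer from one space to another in Section 3.

In this section we apply the lemma to the closed half-space $\R^2 \times [0,\infty)$. Given a line $L \sub \R^2$, a point $c \in L$, and $r > 0$, let
$$A(L,c,r) = \set{(z,t) \in L \times [0,\infty)}{|z-c|^2 + t^2 = r^2}.$$
We call this closed semicircle an \emph{arch} of radius $r$.

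\begin{lemma}\label{lem:arches}
Let $p = (a,h) \in \R^2 \times [0,\infty)$, let $r > h$, and put $s = \sqrt{r^2-h^2}$. For each unit vector $\theta \in \R^2$, let
$$A_\theta = A(a+\R\theta,\, a+s\theta,\, r).$$
Then $p \in A_\theta$ for every $\theta$. If $A$ is any arch, then $A \cap A_\theta \sub \{p\}$ for all but at most four values of $\theta$.
\end{lemma}
\begin{proof}
We have $p \in A_\theta$ because $s^2+h^2 = r^2$. Write $A = A(L,c,\rho)$.

First suppose $a \in L$. Unless $\theta$ is parallel to $L$, the lines $L$ and $a + \R\theta$ meet only at $a$. The only point of $A_\theta$ lying over $a$ is $p$. So at most two values of $\theta$ are exceptional.

Next suppose $a \notin L$. Let $(z,t) \in A \cap A_\theta$, and write $z = a + \lambda\theta$. The equations of the two arches give
$$\rho^2 - |z-c|^2 \,=\, t^2 \,=\, r^2 - (\lambda-s)^2 \,=\, h^2 + 2s\lambda - |z-a|^2.$$
Thus $2s\lambda = g(z)$, where
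$$g(z) = \rho^2 - h^2 + |z-a|^2 - |z-c|^2$$
is an affine function that does not depend on $\theta$. Squaring,
\begin{equation}\tag{$*$}
4s^2|z-a|^2 = g(z)^2.
\end{equation}
Parametrize $L$ by arc length. Because $s > 0$ and $a \notin L$, the left side of $(*)$ becomes a polynomial of degree exactly $2$ with no real root. Such a polynomial is not the square of a real affine function. Hence $(*)$ holds for at most two points $z \in L$. Each of them determines $\theta = \pm(z-a)/|z-a|$ up to sign.
\end{proof}

\begin{theorem}\label{thm:round}
Let $n \geq 1$. There is a partition of $\R^m$ into round $n$-spheres if and only if $m \geq n+2$. Moreover, if $m \geq n+2$ and $R \sub (0,\infty)$ is unbounded, then there is such a partition with all radii in $R$.
\end{theorem}
\begin{proof}
Let $X = \R^2 \times [0,\infty)$, and let $\F$ be the family of arches with radius in $R$. Suppose $p = (a,h) \in X$ and $\A \sub \F$ with $|\A| < \continuum$. Choose $r \in R$ with $r > h$. By Lemma~\ref{lem:arches}, there are at most $4 \cdot |\A| < \continuum$ values of $\theta$ for which $A_\theta \setminus \{p\}$ meets $\bigcup \A$. So statement $(1)$ of Lemma~\ref{lem:borrow} holds, and there is a partition $\P \sub \F$ of $X$.

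Define $q \colon \R^2 \times \R^n \to X$ by $q(z,y) = (z,|y|)$. The sets $q^{-1}[A]$, for $A \in \P$, form a partition of $\R^{n+2}$. Furthermore,
$$q^{-1}[A(L,c,r)] = \set{(z,y) \in L \times \R^n}{|z-c|^2 + |y|^2 = r^2}$$
is the sphere with center $(c,0)$ and radius $r$ in the $(n+1)$-dimensional affine subspace $L \times \R^n$. This gives the required partition when $m = n+2$. For larger $m$, split $\R^m$ into parallel copies of $\R^{n+2}$ and partition each one.

The converse follows from \cite[Theorem 2.3]{BM}, but we recall the standard short argument for round spheres. If $m \leq n$, then $\R^m$ contains no round $n$-sphere. Suppose $\R^{n+1}$ is partitioned into round $n$-spheres. Let $S_0$ be one of them, let $S_{k+1}$ be the one through the center of $S_k$, and let $B_k$ be the open ball bounded by $S_k$. Since $S_{k+1}$ is connected and misses $S_k$, it lies in $B_k$. So $\overline{B_{k+1}} \sub B_k$, and the radius of $S_{k+1}$ is less than half that of $S_k$. Some point therefore belongs to every $B_k$. The sphere through this point is contained in every $B_k$, which is impossible because its radius is positive.
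\end{proof}

\section{Partitioning with congruent compact sets}

In the preceding proof, a point at height $h$ requires a sphere of radius at least $h$. To obtain congruent tiles, we replace $q$ by a linear projection onto $\R^3$. The tiles are then no longer full preimages, so it is of no use to partition $\R^3$. We lift a rich packing of tails instead.

\begin{lemma}\label{lem:lines}
There are lines $L(a,\xi) \sub \R^3$, for $a \in \R^3$ and $\xi < \continuum$, such that $a \in L(a,\xi)$ and the sets $L(a,\xi) \setminus \{a\}$ are pairwise disjoint.
\end{lemma}
\begin{proof}
This is statement $(2)$ of Lemma~\ref{lem:borrow} for the family of all lines in $\R^3$, so it is enough to check statement $(1)$. Fix $a \in \R^3$. For $\lambda \in \R$, let $L_\lambda$ be the line through $a$ with direction $(1,\lambda,\lambda^2)$. A nonzero polynomial of degree at most $2$ has at most two roots, so no plane contains three of these lines.

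Given any line $L$, choose a plane containing $L \cup \{a\}$. If $L_\lambda \setminus \{a\}$ meets $L$, then $L_\lambda$ lies in this plane. Hence $L$ meets at most two of the sets $L_\lambda \setminus \{a\}$, and fewer than $\continuum$ lines cannot meet them all.
\end{proof}

A \emph{congruent copy} in $\R^m$ of a set $K \sub \R^d$ is the image of $K$ under an isometric embedding $\R^d \to \R^m$.

\begin{theorem}\label{thm:compact}
Let $d \geq 1$, and let $K$ be a nonempty compact subset of $\R^d$. If $m \geq d+2$, then there is a partition of $\R^m$ into congruent copies of $K$.
\end{theorem}
\begin{proof}
As before, we may assume $m = d+2$. We may also assume that $K$ has more than one point. Choose $p \in K$ of largest norm. The hyperplane through $p$ orthogonal to $p$ has all of $K \setminus \{p\}$ strictly on one side. So after applying an isometry of $\R^d$, we may suppose that
$$0 \in K \qquad \text{and} \qquad K \setminus \{0\} \sub (0,\infty) \times \R^{d-1}.$$

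Write $\R^{d+2} = \R^3 \times \R^{d-1}$. Fix lines as in Lemma~\ref{lem:lines}, and fix an injection $j \colon \R^{d-1} \times \continuum \to \continuum$. Given $(a,b) \in \R^3 \times \R^{d-1}$ and $\xi < \continuum$, choose a unit vector $\theta$ parallel to $L(a,j(b,\xi))$, and define
$$T((a,b),\xi) = \set{(a+t\theta,\, b+y)}{(t,y) \in K \setminus \{0\}}.$$
The map $(t,y) \mapsto (a+t\theta,b+y)$ is an isometric embedding that sends $0$ to $(a,b)$. Thus $T((a,b),\xi)$ is a tail at $(a,b)$ for the family of congruent copies of $K$.

Because $t > 0$ for all $(t,y) \in K \setminus \{0\}$, the projection of $T((a,b),\xi)$ to $\R^3$ is contained in $L(a,j(b,\xi)) \setminus \{a\}$. Different triples $(a,b,\xi)$ give different pairs $(a,j(b,\xi))$, so these projections are pairwise disjoint. We have produced a rich packing of tails, and Lemma~\ref{lem:borrow} finishes the proof.
\end{proof}

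Taking $K$ to be the unit sphere in $\R^{n+1}$, we obtain:

\begin{corollary}\label{cor:unit}
If $m \geq n+3$, then there is a partition of $\R^m$ into round $n$-spheres of radius $1$.
\end{corollary}

This improves on the bound $2n+1$ for every $n \geq 3$. Theorem~\ref{thm:compact} may also be compared with the theorem of Gruslys, Leader, and Tan \cite{GLT} that every nonempty finite subset of $\mathbb Z^d$ tiles some $\mathbb Z^m$ by isometric copies.

\section{Disks of codimension one}

We now show that Theorem~\ref{thm:compact} fails with $d+1$ in place of $d+2$. It fails for a round disk, even when rescaled copies are permitted.

\begin{theorem}\label{thm:disks}
If $d \geq 2$, then there is no partition of $\R^{d+1}$ into round $d$-disks.
\end{theorem}

Since a partition need not be measurable in any sense, we study a closed family of disks derived from it. We show that, apart from those in countably many hyperplanes, the disks in this family lie inside members of the partition. This allows us to use Fubini's theorem and the Baire Category Theorem.

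Fix $d \geq 2$. In this section a \emph{disk} is a round $d$-disk in $\R^{d+1}$. For a disk $D$, let $H_D$ be the hyperplane containing it, and let $D^\circ$ be its interior in $H_D$. The \emph{rim} of $D$ is $D \setminus D^\circ$. Describing a disk by its center, radius, and normal direction identifies the set of disks with the locally compact, second countable space $\R^{d+1} \times (0,\infty) \times \R\mathrm{P}^d$. Convergence in this space is convergence in the Hausdorff metric. The union of a compact family of disks is compact. Also, the disks of a fixed radius that meet a fixed compact set form a compact family. A set is \emph{null} if its $d$-dimensional Hausdorff measure is $0$.

Until the end of the proof of Theorem~\ref{thm:disks}, suppose $\P$ is a partition of $\R^{d+1}$ into disks. Let $\G$ be the closure, in the space of disks, of
$$\set{D}{D \text{ is a disk contained in some member of } \P}.$$
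Then $\P \sub \G$, and every disk contained in a member of $\G$ is in $\G$. (If $D_k \to D$, then there are similarities $\sigma_k$ converging to the identity with $\sigma_k[D] = D_k$. For any disk $E \sub D$, we have $\sigma_k[E] \sub D_k$ and $\sigma_k[E] \to E$.)

\begin{lemma}\label{lem:cross}
Suppose $D,E \in \G$ and $H_D \neq H_E$. Then $D^\circ \cap E^\circ = \emptyset$. Furthermore, if $x \in D^\circ \cap E$, then $E \cap H_D = \{x\}$.
\end{lemma}
\begin{proof}
Distinct hyperplanes that meet do so transversally. Hence the pairs of disks $(D,E)$ with $H_D \neq H_E$ and $D^\circ \cap E^\circ \neq \emptyset$ form an open set. No such pair consists of disks contained in members of $\P$: two such disks that meet lie in the same member, and so in the same hyperplane. Therefore no such pair lies in $\G \times \G$.

For the second assertion, suppose $y \in E \cap H_D$ and $y \neq x$. Since $E$ is round, the open segment from $x$ to $y$ lies in $E^\circ$. It also lies in $H_D$, so its points near $x$ are in $D^\circ$. This contradicts the first assertion.
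\end{proof}

Say that a line $\ell$ \emph{pierces} a disk $D$ if $\ell$ meets $D^\circ$ and $\ell \not\sub H_D$. A \emph{pile with axis $\ell$} is a compact set $\A \sub \G$ all of whose members are pierced by $\ell$. Being pierced by $\ell$ is an open condition. So if $\ell$ pierces $D \in \G$, then some neighborhood of $D$ in $\G$ is a pile with axis $\ell$.

When discussing a pile, we use Euclidean coordinates $(u,t) \in \R^d \times \R$ in which its axis is $\{0\} \times \R$, and we write $\pi(u,t) = u$. For $D$ in the pile, $H_D$ is the graph of an affine function $f_D \colon \R^d \to \R$. The set $\pi[D]$ is compact and convex, and its interior $\pi[D^\circ]$ contains $0$. The \emph{height} of $D$ is $h(D) = f_D(0)$, which is a continuous function of $D$.

\begin{lemma}\label{lem:pile}
Let $\A$ be a pile. There is some $\rho > 0$ such that for all $D,E \in \A$:
\begin{enumerate}
\item $h(D) = h(E)$ if and only if $H_D = H_E$.
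\item If $h(D) < h(E)$, then $f_D < f_E$ on $\pi[D^\circ] \cap \pi[E^\circ]$, and $f_D \leq f_E$ on $\pi[D] \cap \pi[E]$.
\item $|\nabla f_D - \nabla f_E| \leq |h(D)-h(E)|/\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $h(D) = h(E)$, then $(0,h(D)) \in D^\circ \cap E^\circ$, so $H_D = H_E$ by Lemma~\ref{lem:cross}. The other direction of $(1)$ is immediate.

Suppose $h(D) < h(E)$. By Lemma~\ref{lem:cross}, $f_E - f_D$ has no zero on the convex set $\pi[D^\circ] \cap \pi[E^\circ]$. It is positive at $0$, so it is positive throughout this set. If $u \in \pi[D] \cap \pi[E]$, then $su \in \pi[D^\circ] \cap \pi[E^\circ]$ for $0 \leq s < 1$. Letting $s \to 1$ completes the proof of $(2)$.

By compactness of $\A$, there is some $\rho > 0$ such that $\pi[D^\circ]$ contains the closed ball of radius $\rho$ about $0$ for every $D \in \A$. An affine function $f$ that is nonnegative on this ball satisfies $\rho|\nabla f| \leq f(0)$. So $(3)$ follows from $(1)$ and $(2)$.
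\end{proof}

\begin{lemma}\label{lem:walls}
There is a countable set $\W$ of hyperplanes such that every $D \in \G$ with $H_D \notin \W$ is contained in a member of $\P$.
\end{lemma}
\begin{proof}
Cover $\G$ with countably many piles. Put $H_D$ in $\W$ whenever the height function of one of these piles has a local maximum or a local minimum (not necessarily strict) at $D$. On each pile the height has only countably many local extreme values, because each is the maximum or minimum of $h$ on some member of a fixed countable basis. By Lemma~\ref{lem:pile}(1), $\W$ is countable.

Let $D \in \G$ with $H_D \notin \W$, and let $\A$ be one of our piles containing $D$. We claim that every $P \in \P$ meeting $D^\circ$ lies in $H_D$.

Suppose instead that $x \in P \cap D^\circ$ and $H_P \neq H_D$. Choose $y \in P^\circ \setminus H_D$ so close to $x$ that $\pi(y) \in \pi[D^\circ]$. Assume $y$ lies above $H_D$; the other case is symmetric. Since $h$ does not have a local maximum at $D$, there are disks $E \in \A$ arbitrarily close to $D$ with $h(E) > h(D)$. Choose one so close that $\pi(x),\pi(y) \in \pi[E^\circ]$ and $y$ lies strictly above $H_E$. By Lemma~\ref{lem:pile}(2), $x$ lies strictly below $H_E$. So the open segment from $x$ to $y$ meets $E^\circ$. This segment is contained in $P^\circ$, and $H_P \neq H_E$ because $x \notin H_E$. This contradicts Lemma~\ref{lem:cross}, and proves the claim.

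The members of $\P$ lying in $H_D$ have disjoint nonempty interiors in $H_D$, so there are only countably many of them. By Sierpi\'nski's theorem \cite{Sierpinski}, a partition of a compact interval into countably many nonempty closed sets has only one member. Hence every closed segment in $D^\circ$ lies in a single member of $\P$. It follows that $D^\circ$, and with it $D$, lies in a single member of $\P$.
\end{proof}

Fix such a set $\W$, and call its members \emph{walls}. Let $C$ be the set of points that belong to two disks $D,E \in \G$ with $H_D \neq H_E$.

\begin{lemma}\label{lem:null}
The set $C$ is null.
\end{lemma}
\begin{proof}
If $D,E \in \G$ meet and neither lies in a wall, then they are contained in the same member of $\P$, so $H_D = H_E$. It therefore suffices to fix a wall $H$ and show that
$$C_H = \textstyle \bigcup \set{D \cap E}{D,E \in \G \text{ and } H_D = H \neq H_E}$$
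is null. Let
$$O = \textstyle \bigcup \set{D^\circ}{D \in \G \text{ and } H_D = H},$$
an open subset of $H$. At each point of $C_H$, the lower density of $O$ in $H$ is at least $\frac12$. By the Lebesgue Density Theorem, $C_H \setminus O$ is null.

Each point of $C_H \cap O$ lies in a disk of $\G$ whose hyperplane is transverse to $H$. Any such disk is pierced by a line parallel to $H$ (possibly contained in $H$). So these disks are covered by countably many piles with axes parallel to $H$. We fix one such pile $\A$ and show that $O \cap \bigcup \A$ is null.

In the coordinates of $\A$, we have $H = H_0 \times \R$ for some hyperplane $H_0$ of $\R^d$. In particular, no member of $\A$ lies in $H$. For $c \in h[\A]$, let $f_c$ denote the function $f_E$ shared by all $E \in \A$ of height $c$. Define
$$M = \set{(h(E),\pi(x))}{E \in \A \text{ and } x \in E \cap O} \sub \R \times H_0.$$
This set is bounded. It is also $\sigma$-compact, being a continuous image of an open subset of the compact metrizable space $\set{(E,x)}{x \in E \in \A}$.

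For all but countably many $c \in h[\A]$, the graph of $f_c$ is not a wall. Fix such a $c$, and let $P$ be the member of $\P$ containing $(0,c)$. By Lemma~\ref{lem:walls}, every $E \in \A$ of height $c$ is contained in $P$. In particular $H_P \neq H$, so $P$ contains at most one point of $O$, by Lemma~\ref{lem:cross}. Thus the section of $M$ at $c$ has at most one point. Since $\dim H_0 = d-1 \geq 1$, Fubini's theorem shows that $M$ is null.

By Lemma~\ref{lem:pile}(3), the map $(c,u) \mapsto (u,f_c(u))$ is Lipschitz on the bounded set $M$. Its image is $O \cap \bigcup \A$, which is therefore null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disks}]
Call a point of $\R^{d+1}$ \emph{free} if it lies on no wall. The free points are dense. By Lemma~\ref{lem:walls}, a disk of $\G$ containing a free point $z$ lies inside the member of $\P$ containing $z$.

Let $\P' = \set{P \in \P}{H_P \notin \W}$. Every free point lies in a member of $\P'$, so $\P' \neq \emptyset$. If $P \in \P'$, then each wall meets the rim of $P$ in a closed nowhere dense subset of that rim, because $d \geq 2$. So by the Baire Category Theorem, free points are dense in the rim of every $P \in \P'$.

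For $\e > 0$, let $X_\e$ be the union of all disks of radius $\e$ in $\G$. Then $X_\e$ is closed, it grows as $\e$ decreases, and it contains every member of $\P$ of radius at least $\e$. Let $Z$ be the closure of the union of the rims of the members of $\P'$. The sets $X_{1/k}$ cover $Z$. By the Baire Category Theorem again, there are $\e > 0$ and an open $U \sub \R^{d+1}$ with
$$\emptyset \neq Z \cap U \sub X_\e.$$
Fix $P \in \P'$ whose rim meets $U$, and a free point $x \in U$ on that rim. Decreasing $\e$, we may assume that the open ball $B(x,3\e)$ is contained in $U$, and that $\e$ is less than the radius of $P$.

We claim that $B(x,\e) \sub X_\e$. Since $X_\e$ is closed, it is enough to consider a free point $y \in B(x,\e)$. Let $Q$ be the member of $\P'$ containing $y$, and suppose its radius is less than $\e$. Then $Q \sub U$, so the rim of $Q$ is contained in $Z \cap U \sub X_\e$. A free point of this rim then lies in a disk of $\G$ of radius $\e$, and that disk is contained in $Q$, which is impossible. So $Q$ has radius at least $\e$, and $y \in X_\e$ as claimed.

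Let $D$ be the unique disk of radius $\e$ with $x \in D \sub P$. Because $x$ is free, $D$ is the only disk of radius $\e$ in $\G$ that contains $x$. Let $\A$ be a neighborhood of $D$ in $\G$ that is a pile, with axis the line through the center of $D$ perpendicular to $H_D$. Choose the coordinates for $\A$ so that the center of $D$ is the origin. Then $f_D = 0$, and $x = (u_0,0)$ for some $u_0 \in \pi[D]$.

The set $\bigcup \A$ is a neighborhood of $x$. For if not, the claim provides points $y_k \to x$ and disks $E_k \in \G \setminus \A$ of radius $\e$ with $y_k \in E_k$. A subsequence of the $E_k$ converges to a disk of radius $\e$ in $\G$ containing $x$, that is, to $D$. This cannot happen, as $\A$ is a neighborhood of $D$ in $\G$. So we may fix $\delta > 0$ such that
$$\textstyle \{u\} \times [-\delta,\delta] \sub \bigcup \A \qquad \text{whenever } |u-u_0| < \delta.$$

Write $\bigcup \A$ as the union of the two compact sets
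$$\textstyle Y^+ = \bigcup \set{E \in \A}{h(E) \geq 0} \quad \text{and} \quad Y^- = \bigcup \set{E \in \A}{h(E) \leq 0}.$$
If $E \in \A$, $h(E) \leq 0$, and $u_0 \in \pi[E]$, then $f_E(u_0) \leq f_D(u_0) = 0$ by Lemma~\ref{lem:pile}. Hence $(u_0,\delta) \notin Y^-$, and symmetrically $(u_0,-\delta) \notin Y^+$. So for every $u$ sufficiently close to $u_0$, the segment $\{u\} \times [-\delta,\delta]$ is covered by $Y^+$ and $Y^-$, but is contained in neither. Being connected, it meets $Y^+ \cap Y^-$.

Now $u_0$ is a boundary point of the closed ball $\pi[P]$, and $\pi[C]$ is null by Lemma~\ref{lem:null}. So we can choose such a $u$ outside $\pi[P] \cup \pi[C]$. There are then $E^+,E^- \in \A$ with $h(E^-) \leq 0 \leq h(E^+)$, and a point $y \in E^+ \cap E^-$ with $\pi(y) = u$. Since $y \notin C$, these two disks lie in the same hyperplane, so both have height $0$. By Lemma~\ref{lem:pile}(1), this hyperplane is $H_D = H_P$, which is not a wall. Thus $E^+$ is contained in a member of $\P$. That member is $P$, because $E^+$ contains the origin. But then $u \in \pi[P]$, contrary to the choice of $u$.
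\end{proof}

\begin{corollary}
For $d \geq 2$, the following are equivalent:
\begin{enumerate}
\item $\R^m$ can be partitioned into round $d$-disks.
\item $\R^m$ can be partitioned into round $d$-disks of radius $1$.
\item $m \geq d+2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:compact} gives $(3) \Rightarrow (2)$, and $(2) \Rightarrow (1)$ is trivial. If $(1)$ held for some $m \leq d+1$, then splitting $\R^{d+1}$ into parallel copies of $\R^m$ would contradict Theorem~\ref{thm:disks}.
\end{proof}

\section{Some further remarks}

Theorem~\ref{thm:round} has a counterpart for the unit sphere $S^m \sub \R^{m+1}$.

\begin{proposition}
If $n \geq 1$ and $m \geq n+2$, then $S^m$ can be partitioned into round $n$-spheres.
\end{proposition}
\begin{proof}
Let $k = m-n+1 \geq 3$, and let $B$ be the closed unit ball of $\R^k$. A \emph{chord} is a set $L \cap B$, where $L$ is a line meeting the interior of $B$.

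Given $x \in B$, take a circular cone with vertex $x$, lying in a three-dimensional affine subspace, whose axis meets the interior of $B$. Make it so narrow that each of its $\continuum$ generating lines also meets the interior of $B$. No two-dimensional plane contains three of these lines. As in Lemma~\ref{lem:lines}, it follows that a given chord meets at most two of them away from $x$. By Lemma~\ref{lem:borrow}, $B$ can be partitioned into chords.

The projection $\R^k \times \R^n \to \R^k$ maps $S^m$ onto $B$. The preimage in $S^m$ of a chord $L \cap B$ is $S^m \cap (L \times \R^n)$, which is a round $n$-sphere.
\end{proof}

We do not know whether $\R^{n+2}$ can be partitioned into unit $n$-spheres when $n \geq 2$. However, pairwise disjoint unit spheres of codimension two can fill a solid cylinder.

\begin{proposition}
Let $n \geq 1$, and let $B^n$ be the closed unit ball of $\R^n$. Then $\R^2 \times B^n$ can be partitioned into round $n$-spheres of radius $1$.
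\end{proposition}
\begin{proof}
Using the map $q$ from the proof of Theorem~\ref{thm:round}, it suffices to partition $\R^2 \times [0,1]$ into arches of radius $1$. We check statement $(1)$ of Lemma~\ref{lem:borrow} at a point $p = (a,h)$. If $h < 1$, it follows from Lemma~\ref{lem:arches} with $r = 1$.

If $h = 1$, define $A_\theta$ as in that lemma, with $r = 1$ and $s = 0$. Its conclusion still holds for every arch $A(L,c,1)$. Indeed, the case $a \in L$ is unchanged. If $a \notin L$, then $(*)$ says that $g(z) = 0$. Since $g$ is affine and $g(c) = |c-a|^2 > 0$, this holds for at most one $z \in L$, which again determines $\theta$ up to sign.
\end{proof}

Lastly, the shape of the disks matters in Theorem~\ref{thm:disks}. For every $d \geq 1$, there is a partition of $\R^{d+1}$ into closed $d$-dimensional rectangular boxes. Begin with a closed cube, sliced parallel to one of its facets. Then repeatedly lengthen it by $1$ at both ends in a single coordinate direction, slicing the two added pieces perpendicular to that direction. If every direction is used infinitely often, the slices exhaust $\R^{d+1}$. For $d = 1$ the slices are closed segments, so this also shows that Theorem~\ref{thm:disks} requires $d \geq 2$.

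\end{document}
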